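\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\T}{\mathsf{T}}
\DeclareMathOperator{\len}{\mathsf{length}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\HH}{\mathsf{H}}
\DeclareMathOperator{\coker}{coker}

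\begin{document}

\title[On the length of torsion in tensor products]{On the length of torsion in tensor products\\ and an inequality of Leamer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Huneke and Wiegand, the tensor product of two non-free torsion-free modules over a one-dimensional hypersurface domain has torsion. Leamer showed that this torsion has length at least $\frac12\mu(I)\mu(J)$ for non-principal monomial ideals $I$ and $J$ of a hypersurface numerical semigroup ring, where $\mu$ is the number of generators.

We find the optimal lower bound, in terms of ranks and numbers of generators, for torsion-free modules without free summands over arbitrary one-dimensional hypersurfaces. For ideals it is $\mu(I)\mu(J)-\max\{\mu(I),\mu(J)\}$. We also obtain an optimal upper bound for reduced curves and a lower bound in every dimension, and we show that, among complete reduced curves, only hypersurfaces satisfy an inequality of Leamer's type.
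\end{abstract}

\maketitle

\section{Introduction}

In this paper $(R,\fm,k)$ is a commutative Noetherian local ring and all modules are finitely generated. We write $\mu(M)$ for the minimal number of generators of a module $M$, and $\T(M)$ for its torsion submodule. We call $M$ \emph{stable} if it is nonzero and has no nonzero free direct summand.

It has been known since the work of Auslander \cite{Au} that tensor products tend to have torsion. Huneke and Wiegand \cite[3.7]{HW} proved that, over a one-dimensional hypersurface, $\T(M\otimes_RN)\neq 0$ whenever $M$ and $N$ are torsion-free, neither is free, and one of them has rank. The hypothesis on the ring matters: there are one-dimensional Gorenstein domains with non-principal ideals $I$ for which $I\otimes_R\Hom_R(I,R)$ is torsion-free \cite{CGI,Ph}.

Much less is known about the size of the torsion. Upper estimates were studied by Vasconcelos \cite{Va}. In the other direction, Leamer \cite{Le} proved that
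\[
\len\big(\T(I\otimes_RJ)\big)\geq \tfrac12\,\mu(I)\mu(J)
\]
if $R$ is a hypersurface numerical semigroup ring and $I$ and $J$ are non-principal monomial ideals. His method is combinatorial, and it leaves the following problem open.

\begin{ques}\label{Q}
Does Leamer's inequality hold for all stable torsion-free modules with rank, over all one-dimensional hypersurfaces? More precisely, what is the least possible length of $\T(M\otimes_RN)$ for such modules, if their ranks and numbers of generators are prescribed?
\end{ques}

Outside the monomial case, we know of no published lower bound for general pairs of ideals other than the non-vanishing theorem of Huneke and Wiegand. The next example, verified in Section \ref{secA}, shows that Leamer's bound is sometimes exact and sometimes off by a factor close to two.

\begin{eg}\label{egintro}
Let $R=k[\![t^e,t^{e+1}]\!]$ with $e\geq 2$, and let $\ov R=k[\![t]\!]$, so that $\mu(\ov R)=e$.
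\begin{enumerate}[\rm(i)]
\item If $M$ is stable and torsion-free, then $\T(M\otimes_R\fm)$ has length $\mu(M)=\frac12\mu(M)\mu(\fm)$.
\item The module $\T(\ov R\otimes_R\ov R)$ has length $e(e-1)$.
\end{enumerate}
\end{eg}

We answer both parts of Question \ref{Q}. For modules $M$ and $N$ with rank, set
\[
\eps(M)=|\mu(M)-2\rank(M)|
\]
and
\[
b(M,N)=\frac{\mu(M)\mu(N)+\eps(M)\eps(N)}{2}+\min\{\eps(M),\eps(N)\}.
\]
We write $\theta^R(M,N)$ for Hochster's theta invariant; see \ref{theta}.

\begin{thm}\label{MainIntro}
Let $R$ be a one-dimensional hypersurface, and let $M$ and $N$ be stable torsion-free $R$-modules.
\begin{enumerate}[\rm(i)]
\item If $\Tor_1^R(M,N)$ and $\Tor_2^R(M,N)$ have finite length, then
\[
2\len\big(\T(M\otimes_RN)\big)\geq \mu(M)\mu(N)+\theta^R(M,N).
\]
In particular, Leamer's inequality holds if $M$ or $N$ has rank.
\item If $M$ and $N$ both have rank, then $\len\big(\T(M\otimes_RN)\big)\geq b(M,N)$.
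\item The bound in {\rm(ii)} is optimal for all values of the parameters. That is, given integers $1\leq r<m$ and $1\leq s<n$, equality holds for some one-dimensional hypersurface domain and some stable torsion-free modules of ranks $r$ and $s$, minimally generated by $m$ and $n$ elements.
\end{enumerate}
\end{thm}

The ring in parts (i) and (ii) need not be reduced or contain a field, and it may be a quotient of a ramified regular ring. For ideals the theorem reads as follows; see Corollary \ref{ideals}.

\begin{cor}\label{corintro}
Let $R$ be a one-dimensional hypersurface, and let $I$ and $J$ be non-principal ideals, each containing a non zero-divisor. Then
\[
\len\big(\T(I\otimes_RJ)\big)\geq \mu(I)\mu(J)-\max\{\mu(I),\mu(J)\},
\]
and this bound is attained for each pair of values $\mu(I),\mu(J)\geq 2$.
\end{cor}

When both ideals need at least three generators, Corollary \ref{corintro} is strictly stronger than Leamer's inequality, also in the monomial case that he considered.

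The proof reduces $M\otimes_RN$ modulo a parameter. The part of the torsion that survives is a sum of products of two monotone sequences, and we estimate it by an integral form of Chebyshev's sum inequality. The reduction may destroy most of the torsion; see Example \ref{loss}. We avoid this loss by means of the vanishing of $\theta^R(M,N)$, which allows us to replace either module by its syzygy without changing the length in question. The invariant $\theta$ is due to Hochster \cite{Ho}; for its use in proving that torsion is nonzero, see Dao \cite{Da} and Celikbas \cite{Ce}.

Section \ref{secpre} contains background, and Section \ref{secmain} proves parts (i) and (ii) of Theorem \ref{MainIntro}. In Section \ref{seccor} we treat ideals and hypersurfaces of higher dimension, prove an upper bound, and show that inequalities of this kind characterize hypersurfaces. Part (iii) is proved in Section \ref{secA}, and Section \ref{secB} has two examples on the role of $\theta$.

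\section{Preliminaries}\label{secpre}

The facts in this section are known. We include the short arguments for the forms in which we use them.

\begin{chunk}\label{conv}\textbf{Conventions.}
The ring $R$ is a \emph{hypersurface} if $\widehat R\cong S/(f)$, where $(S,\fn)$ is a regular local ring and $0\neq f\in\fn$. We set $M^\ast=\Hom_R(M,R)$ and write $\Omega M$ for the first syzygy in a minimal free resolution of $M$. Let $\mathrm{Q}(R)$ be the total quotient ring of $R$. The module $M$ has \emph{rank} $r$ if $\mathrm{Q}(R)\otimes_RM$ is free of rank $r$, or equivalently, if $M_\fp\cong R_\fp^{\oplus r}$ for every associated prime $\fp$ of $R$; see \cite[1.4.3]{BH}.

If $R$ is Cohen--Macaulay of dimension one, then $\T(M)$ is the largest submodule of $M$ of finite length, and a nonzero module is torsion-free exactly when it is maximal Cohen--Macaulay.

Completion preserves lengths, depths, ranks and numbers of generators. It also preserves stability, since $M$ has a nonzero free summand exactly when the evaluation map $M\otimes_RM^\ast\to R$ is surjective. So, to prove our inequalities, we may assume $R=S/(f)$.
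\end{chunk}

\begin{chunk}\label{MF}\textbf{Matrix factorizations.} (\cite[Section 6]{Ei}, \cite[Chapter 7]{Yo})
Let $R=S/(f)$ be as above, and let $M$ be a stable maximal Cohen--Macaulay module with $\mu(M)=m$. There are $m\times m$ matrices $\varphi$ and $\psi$ with entries in $\fn$ such that $\varphi\psi=\psi\varphi=f\cdot\mathrm{id}$ and $M\cong\coker(\varphi)$. Conversely, the cokernel of the first matrix of any such pair is stable and maximal Cohen--Macaulay. The two-periodic complex
\[
C(M):\qquad \cdots\longrightarrow R^{\oplus m}\xrightarrow{\ \varphi\ }R^{\oplus m}\xrightarrow{\ \psi\ }R^{\oplus m}\xrightarrow{\ \varphi\ }R^{\oplus m}\longrightarrow\cdots
\]
and its dual are exact. We index it so that $M=\coker(C_1\to C_0)$. Then, for every module $X$, we have $\Tor_i^R(M,X)=\HH_i(C(M)\otimes_RX)$ for $i\geq 1$.

The modules $\Omega M\cong\coker(\psi)$ and $M^\ast\cong\coker(\varphi^{\mathrm{t}})$ are stable, maximal Cohen--Macaulay, and minimally generated by $m$ elements. If $M$ has rank $r$, then they have ranks $m-r$ and $r$, respectively.

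Since $C_{-2}^\ast\to C_{-1}^\ast\to M^\ast\to 0$ is exact, the kernel of $C_{-1}\otimes_RX\to C_{-2}\otimes_RX$ is $\Hom_R(M^\ast,X)$. By periodicity we obtain an exact sequence
\begin{equation}\label{four}
0\to\Tor_2^R(M,X)\to M\otimes_RX\xrightarrow{\ \omega\ }\Hom_R(M^\ast,X)\to\Tor_1^R(M,X)\to 0,
\end{equation}
where $\omega(u\otimes v)(\lambda)=\lambda(u)v$. This is a special case of a sequence of Auslander and Bridger \cite{AB}.
\end{chunk}

\begin{chunk}\label{theta}\textbf{Theta invariant.} (\cite{Ho})
Let $R=S/(f)$ have dimension one, and let $M$ and $N$ be stable and torsion-free. Assume $\Tor_1^R(M,N)$ and $\Tor_2^R(M,N)$ have finite length, as is the case when $M$ or $N$ has rank. Set
\[
\theta^R(M,N)=\len\big(\Tor_2^R(M,N)\big)-\len\big(\Tor_1^R(M,N)\big).
\]
The module $\Hom_R(M^\ast,N)$ is torsion-free. Hence \eqref{four}, applied to $M$ and to $\Omega M$, gives
\begin{equation}\label{tors}
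\T(M\otimes_RN)\cong\Tor_2^R(M,N)\quad\text{and}\quad \T(\Omega M\otimes_RN)\cong\Tor_1^R(M,N).
\end{equation}
\end{chunk}

\begin{chunk}\label{vanish}
In the setting of \ref{theta}, if $M$ or $N$ has rank, then $\theta^R(M,N)=0$. Consequently, by \eqref{tors} and symmetry,
\begin{equation}\label{swap}
\len\big(\T(M\otimes_RN)\big)=\len\big(\T(\Omega M\otimes_RN)\big)=\len\big(\T(M\otimes_R\Omega N)\big).
\end{equation}
We recall the argument; see \cite{HW} and, in greater generality, \cite[Sections 3 and 4]{Ce}. Suppose $M$ has rank $r$. For a module $X$ such that $X\otimes_RC(N)$ has homology modules of finite length, set
\[
\chi(X)=\len\big(\HH_0(X\otimes_RC(N))\big)-\len\big(\HH_1(X\otimes_RC(N))\big).
\]
The long exact homology sequence is periodic, so $\chi$ is additive on short exact sequences. We have $\chi(R)=0$ because $C(N)$ is exact, and $\chi(k)=\mu(N)-\mu(N)=0$. Hence $\chi$ vanishes on all modules of finite length. As $M$ contains a copy of $R^{\oplus r}$ of finite colength, it follows that $\theta^R(M,N)=\chi(M)=0$.
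\end{chunk}

\begin{chunk}\label{mult} (\cite[Lemma A.2.7]{Fu})
Let $R$ be Cohen--Macaulay of dimension one, let $x\in\fm$ be a non zero-divisor, and let $X$ be torsion-free. Then
\[
\len(X/xX)=\sum_{\fp}\len_{R_\fp}(X_\fp)\cdot\len\big(R/(\fp+xR)\big),
\]
where $\fp$ runs over the minimal primes of $R$. In particular, $\len(X/xX)=r\cdot\len(R/xR)$ if $X$ has rank $r$.
\end{chunk}

\section{Proof of the main result}\label{secmain}

We start with a numerical lemma. In its notation, Chebyshev's sum inequality gives the lower bound $AB/l$. For integers there is a bound that does not depend on the number of terms.

\begin{lem}\label{cheb}
Let $l\geq 0$, and let $u_1\geq\dots\geq u_l$ and $v_1\geq\dots\geq v_l$ be integers. Assume $A=\sum u_i$ and $B=\sum v_i$ are nonnegative. Then $\sum u_iv_i\geq\min\{A,B\}$.
\end{lem}

\begin{proof}
Let $p$ and $q$ be the numbers of positive terms in the first and the second sequence, respectively. By symmetry we may assume $p\leq q$, and we show that $\sum u_iv_i\geq A$.

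If $p=0$, then $A\geq 0$ forces every $u_i$ to be zero, and there is nothing to prove. If $p\geq 1$, set $c=v_p$; since $p\leq q$, we have $c\geq 1$. For $i\leq p$ we have $u_i>0$ and $v_i\geq c$, while for $i>p$ we have $u_i\leq 0$ and $v_i\leq c$. Thus $u_i(v_i-c)\geq 0$ for all $i$, and so $\sum u_iv_i\geq cA\geq A$.
\end{proof}

Next we describe the reduction modulo a parameter.

\begin{chunk}\label{reduce}
Let $R=S/(f)$, where $(S,\fn)$ is a two-dimensional regular local ring and $0\neq f\in\fn$. By prime avoidance, there is an element $x\in\fn\setminus\fn^2$ which lies in no minimal prime of $(f)$. Then $x$ is a non zero-divisor on $R$, and $V=S/xS$ is a discrete valuation ring. Let $y$ be a uniformizer of $V$. We have $R/xR=V/(y^e)$, where $e=\len(R/xR)$.

Let $M$ be stable and torsion-free, with $\mu(M)=m$, and let $(\varphi,\psi)$ be as in \ref{MF}. After changes of bases over $V$, the reduction of $\varphi$ modulo $x$ is diagonal with entries $y^{a_1},\dots,y^{a_m}$. Since $\varphi\psi=f\cdot\mathrm{id}$, the reduction of $\psi$ is then diagonal with entries $y^{e-a_1},\dots,y^{e-a_m}$, up to units. Neither matrix has a unit entry. Therefore $e\geq 2$ and
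\begin{equation}\label{jordan}
M/xM\cong\bigoplus_{i=1}^mV/(y^{a_i}),\qquad \Omega M/x\,\Omega M\cong\bigoplus_{i=1}^mV/(y^{e-a_i}),\qquad 1\leq a_i\leq e-1.
\end{equation}

Let $N$ be another stable torsion-free module, with $\mu(N)=n$ and with corresponding exponents $c_1,\dots,c_n$. Set $T=\T(M\otimes_RN)$ and $Q=(M\otimes_RN)/T$. As $x$ is a non zero-divisor on $Q$, the sequence
\[
0\to T/xT\to (M/xM)\otimes_V(N/xN)\to Q/xQ\to 0
\]
is exact. Hence
\begin{equation}\label{modx}
\len(T)\geq\len(T/xT)=\sum_{i=1}^m\sum_{j=1}^n\min\{a_i,c_j\}-\len(Q/xQ).
\end{equation}
\end{chunk}

We can now prove the first two parts of Theorem \ref{MainIntro}. The last assertion of part (i) there follows from \ref{vanish}.

\begin{thm}\label{Main}
Let $R$ be a one-dimensional hypersurface, and let $M$ and $N$ be stable torsion-free $R$-modules. Set $T=\T(M\otimes_RN)$.
\begin{enumerate}[\rm(i)]
\item If $\Tor_1^R(M,N)$ and $\Tor_2^R(M,N)$ have finite length, then
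\[
2\len(T)\geq\mu(M)\mu(N)+\theta^R(M,N).
\]
\item If $M$ and $N$ have rank, then $\len(T)\geq b(M,N)$.
\end{enumerate}
\end{thm}

\begin{proof}
By \ref{conv} we may assume $R=S/(f)$. We use the notation of \ref{reduce}.

(i) Set $T'=\T(\Omega M\otimes_RN)$ and $Q'=(\Omega M\otimes_RN)/T'$. Let $\fp$ be a minimal prime of $R$. Since $\Tor_1^R(M,N)_\fp=0$, tensoring $0\to\Omega M\to R^{\oplus m}\to M\to 0$ with $N$ and localizing gives an exact sequence $0\to Q'_\fp\to N_\fp^{\oplus m}\to Q_\fp\to 0$. So \ref{mult} shows that
\[
\len(Q/xQ)+\len(Q'/xQ')=m\cdot\len(N/xN)=m\sum_{j=1}^n c_j.
\]
Adding \eqref{modx} for the pairs $(M,N)$ and $(\Omega M,N)$, we obtain
\[
\len(T)+\len(T')\geq\sum_{i=1}^m\sum_{j=1}^n\Big(\min\{a_i,c_j\}+\min\{e-a_i,c_j\}-c_j\Big).
\]
Each summand is one of the numbers $a_i$, $e-a_i$, $c_j$ and $e-c_j$, so it is at least $1$ by \eqref{jordan}. Thus $\len(T)+\len(T')\geq mn$. On the other hand, $\len(T)-\len(T')=\theta^R(M,N)$ by \eqref{tors}. Adding these two relations proves (i).

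(ii) Let $r$ and $s$ be the ranks of $M$ and $N$. Replacing $M$ by $\Omega M$ keeps $m$ and changes $r$ to $m-r$. Hence it changes the sign of $m-2r$ and preserves $b(M,N)$. It also preserves $\len(T)$, by \eqref{swap}. The same holds for $N$. So we may assume
\[
\eps(M)=2r-m\quad\text{and}\quad\eps(N)=2s-n.
\]

For $t=1,\dots,e$, let $g_t$ be the number of indices $i$ with $a_i\geq t$, and let $h_t$ be the number of indices $j$ with $c_j\geq t$. Both sequences are non-increasing, and \eqref{jordan} gives
\begin{equation}\label{ends}
g_1=m,\qquad h_1=n,\qquad g_e=h_e=0.
\end{equation}
By counting in two ways and using \ref{mult}, we find
\[
\sum_{t=1}^eg_t=\sum_ia_i=re,\qquad \sum_{t=1}^eh_t=\sum_jc_j=se,\qquad \sum_{t=1}^eg_th_t=\sum_{i,j}\min\{a_i,c_j\}.
\]
The module $Q$ is torsion-free of rank $rs$, so $\len(Q/xQ)=rse$. Set $u_t=g_t-r$ and $v_t=h_t-s$. Then $\sum u_t=\sum v_t=0$, and \eqref{modx} becomes
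\begin{equation}\label{cov}
\len(T)\geq\sum_{t=1}^eg_th_t-rse=\sum_{t=1}^eu_tv_t.
\end{equation}

Recall that $e\geq 2$. By \eqref{ends}, the first and the last terms of this sum contribute
\begin{equation}\label{outer}
u_1v_1+u_ev_e=(m-r)(n-s)+rs=\frac{mn+\eps(M)\eps(N)}{2}.
\end{equation}
For the other terms we have
\[
\sum_{t=2}^{e-1}u_t=-u_1-u_e=2r-m=\eps(M),
\]
and in the same way $\sum_{t=2}^{e-1}v_t=\eps(N)$. Lemma \ref{cheb} therefore gives
\begin{equation}\label{inner}
\sum_{t=2}^{e-1}u_tv_t\geq\min\{\eps(M),\eps(N)\}.
\end{equation}
Now (ii) follows from \eqref{cov}, \eqref{outer} and \eqref{inner}.
\end{proof}

\begin{rmk}
The theorem gives a bound for arbitrary modules $X$ and $Y$ with rank. Write $X/\T(X)=M\oplus F$ and $Y/\T(Y)=N\oplus G$, where $F$ and $G$ are free, and $M$ and $N$ are stable or zero. The surjection $X\otimes_RY\to(M\oplus F)\otimes_R(N\oplus G)$ has a kernel of finite length, so it induces a surjection $\T(X\otimes_RY)\to\T(M\otimes_RN)$. Hence $\len\big(\T(X\otimes_RY)\big)\geq b(M,N)$.
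\end{rmk}

\section{Some corollaries of the main result}\label{seccor}

We begin with the inequality of Corollary \ref{corintro}; its optimality is shown in Example \ref{sharpideal}. For an ideal $I$ we set $I^{-1}=R:I$, and all colons are taken in $\mathrm{Q}(R)$.

\begin{cor}\label{ideals}
Let $R$ be a one-dimensional hypersurface, and let $I$ and $J$ be ideals, each containing a non zero-divisor, with $2\leq\mu(I)\leq\mu(J)$. Then
\[
\len\big(\T(I\otimes_RJ)\big)=\len\big((J:I^{-1})/IJ\big)\geq(\mu(I)-1)\,\mu(J).
\]
\end{cor}

\begin{proof}
Both ideals are torsion-free of rank one and not free, so they are stable. Set $m=\mu(I)$ and $n=\mu(J)$. Then $\eps(I)=m-2$ and $\eps(J)=n-2$, and so
\[
b(I,J)=\frac{mn+(m-2)(n-2)}{2}+m-2=(m-1)n.
\]
Hence the inequality follows from Theorem \ref{Main}(ii). The cokernel of the map $\omega\colon I\otimes_RJ\to\Hom_R(I^\ast,J)$ is $(J:I^{-1})/IJ$. As $\omega$ commutes with completion, the equality follows from \eqref{four}, \eqref{tors} and \ref{vanish}.
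\end{proof}

\begin{cor}\label{ext}
Let $R$ be a one-dimensional hypersurface, and let $M$ and $N$ be stable torsion-free modules with rank. Then $\Tor_i^R(M,N)$ and $\Ext^i_R(M,N)$ have length at least $b(M,N)$ for all $i\geq 1$.
\end{cor}

\begin{proof}
We may assume $R=S/(f)$. By periodicity, \eqref{tors} and \ref{vanish}, each $\Tor_i^R(M,N)$ has the same length as $\T(M\otimes_RN)$, so Theorem \ref{Main}(ii) applies. Up to a shift, the complex $\Hom_R(C(M),N)$ is $C(M^\ast)\otimes_RN$. Hence each $\Ext^i_R(M,N)$ is isomorphic to $\Tor_1^R(M^\ast,N)$ or to $\Tor_2^R(M^\ast,N)$. It remains to note that $b(M^\ast,N)=b(M,N)$; see \ref{MF}.
\end{proof}

In higher dimension we bound the kernel and the cokernel of $\omega$ together. Infinite lengths are allowed in the next statement.

\begin{cor}\label{higher}
Let $R$ be a hypersurface of dimension $d\geq 1$, and let $M$ and $N$ be stable maximal Cohen--Macaulay modules with rank. Then the natural map $\omega\colon M\otimes_RN\to\Hom_R(M^\ast,N)$ satisfies
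\[
\len(\ker\omega)+\len(\coker\omega)\geq 2^{2-d}\,b(M,N)\geq 2^{1-d}\mu(M)\mu(N).
\]
For every such $R$ and $M$, both inequalities are equalities when $N=\Omega^{d+1}k$.
\end{cor}

\begin{proof}
We may assume $R=S/(f)$. By \eqref{four}, the left side equals
\[
\tau_R(M,N)=\len\big(\Tor_1^R(M,N)\big)+\len\big(\Tor_2^R(M,N)\big).
\]
The second inequality is clear from the definition of $b(M,N)$. We prove the first by induction on $d$; the case $d=1$ is covered by Corollary \ref{ext}.

Let $d\geq 2$. The non-free locus of $M\oplus N$ is closed and contains no minimal prime of $R$, so it contains only finitely many primes of height one. Choose $x\in\fn\setminus\fn^2$ whose image in $R$ avoids these primes and the minimal primes of $R$. Then $R'=R/xR$ is a hypersurface of dimension $d-1$. Reducing matrix factorizations modulo $x$, we see that $M'=M/xM$ and $N'=N/xN$ are stable and maximal Cohen--Macaulay over $R'$. The associated primes of $R'$ correspond to the height one primes of $R$ that contain $x$, and $M$ and $N$ are free at these primes. So $M'$ and $N'$ have the same ranks as $M$ and $N$, and $b(M',N')=b(M,N)$. The exact sequence of complexes
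\[
0\to C(M)\otimes_RN\xrightarrow{\ x\ }C(M)\otimes_RN\to C(M')\otimes_{R'}N'\to 0
\]
gives $\tau_{R'}(M',N')\leq 2\,\tau_R(M,N)$. This completes the induction.

Since $M$ exists, $R$ is not regular. So the Poincar\'e series of $k$ is $(1+z)^{d+1}/(1-z^2)$; see \cite{Ta}. Therefore $N=\Omega^{d+1}k$ is minimally generated by $2^d$ elements. It has rank, and it is stable because it is the syzygy of a non-free maximal Cohen--Macaulay module over a Gorenstein ring. For $i\geq 1$, the module $\Tor_i^R(M,N)\cong\Tor_{i+d+1}^R(M,k)$ has length $\mu(M)$. Thus $\tau_R(M,N)=2\mu(M)=2^{1-d}\mu(M)\mu(N)$.
\end{proof}

\begin{rmk}
In Corollary \ref{higher}, assume $d\geq 2$ and $M$ is locally free on the punctured spectrum. Then $\ker\omega$ and $\coker\omega$ have finite length, and $\Hom_R(M^\ast,N)$ has depth at least two. So the corollary says that
\[
\len\big(\HH^0_\fm(M\otimes_RN)\big)+\len\big(\HH^1_\fm(M\otimes_RN)\big)\geq 2^{2-d}\,b(M,N).
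\]
That the left side is nonzero is a case of the second rigidity theorem of Huneke and Wiegand \cite[2.7]{HW}. See \cite{ACS} for the general relation between these local cohomology modules and Tate homology.
\end{rmk}

\subsection*{Further remarks related to Question \ref{Q}}

The vanishing of $\theta$ also gives an upper bound, because it lets us measure the cokernel of $\omega$ in place of its kernel.

\begin{prop}\label{upper}
Let $R$ be a complete reduced one-dimensional hypersurface with normalization $\ov R$, and set $\delta=\len(\ov R/R)$. Let $M$ and $N$ be stable torsion-free modules of ranks $r$ and $s$. Then
\[
\len\big(\T(M\otimes_RN)\big)\leq 2\delta\cdot\min\{r,\mu(M)-r\}\cdot\min\{s,\mu(N)-s\}.
\]
If $R$ is not regular, equality holds for $M=\ov R^{\oplus r}$ and $N=\ov R^{\oplus s}$.
\end{prop}

\begin{proof}
By \eqref{swap}, we may replace $M$ or $N$ by its syzygy, so it is enough to prove the bound $2\delta rs$. By \eqref{four}, \eqref{tors} and \ref{vanish}, the length in question is that of $\coker\omega$.

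Set $L=M^\ast$. Let $\ov L$ and $\ov N$ be the $\ov R$-submodules of $\mathrm{Q}(R)\otimes_RL$ and $\mathrm{Q}(R)\otimes_RN$ generated by $L$ and $N$. The ring $\ov R$ is a finite product of discrete valuation rings, so $\ov L$ and $\ov N$ are free of ranks $r$ and $s$. Hence $\Hom_R(L,N)$ is a submodule of $H=\Hom_{\ov R}(\ov L,\ov N)\cong\ov R^{\oplus rs}$. As an abelian group, $H$ is generated by the maps $z\mapsto\lambda(z)v$ with $\lambda\in\Hom_{\ov R}(\ov L,\ov R)$ and $v\in N$.

Let $\fc=R:\ov R$ be the conductor. If $c\in\fc$, then $c\lambda$ restricts to an element of $L^\ast=M$. Therefore $\fc H$ is contained in the image of $\omega$. Since $R$ is Gorenstein, $\len(\ov R/\fc)=2\delta$. It follows that $\len(\coker\omega)\leq\len(H/\fc H)=2\delta rs$.

Now let $M=\ov R^{\oplus r}$ and $N=\ov R^{\oplus s}$. Then $L$ and $N$ are $\ov R$-modules, so $\Hom_R(L,N)=H$. The image of any $R$-linear map $L\to R$ is an $\ov R$-submodule of $R$, and hence lies in $\fc$. Thus the image of $\omega$ is exactly $\fc H$, and the length is $2\delta rs$.
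\end{proof}

Finally, we show that the hypothesis on the ring in Theorem \ref{MainIntro} cannot be weakened, even at the cost of a smaller constant.

\begin{prop}\label{converse}
Let $R$ be a one-dimensional Cohen--Macaulay local ring which is generically Gorenstein and has a canonical module (e.g., $R$ is complete and reduced). The following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $R$ is a hypersurface.
\item There is a real number $c>0$ such that $\len\big(\T(M\otimes_RN)\big)\geq c\,\mu(M)\mu(N)$ for all stable torsion-free modules $M$ and $N$ with rank.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{Main} shows that (i) implies (ii) with $c=\frac12$. Assume $R$ is not a hypersurface.

Suppose $R$ is not Gorenstein. By a construction of Huneke and Wiegand \cite[4.7]{HW}, in the form given by Celikbas \cite[6.1]{Ce}, there is a non-free torsion-free module $X$ with rank such that $X\otimes_RX$ is torsion-free. Write $X=M\oplus F$ with $M$ stable and $F$ free. Then $M$ has rank and $\T(M\otimes_RM)=0$, so (ii) fails.

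Suppose $R$ is Gorenstein. Then $\Omega$ permutes the isomorphism classes of stable maximal Cohen--Macaulay modules, and $\fm$ is such a module. For $i\geq 0$, set $M_i=\Omega^i\fm=\Omega^{i+1}k$, and let $N_i$ be the stable maximal Cohen--Macaulay module with $\Omega^iN_i\cong\fm$. The module $M_i$ has rank. So does $N_i$: at a minimal prime it has finite projective dimension, hence is free, and its rank there is determined by its Betti numbers. Tensor the sequence $0\to M_i\to F\to\Omega^ik\to 0$, where $F$ is free, with $N_i$. This gives
\[
\T(M_i\otimes_RN_i)\cong\Tor_1^R(\Omega^ik,N_i)\cong\Tor_{i+1}^R(k,N_i)\cong\Tor_1^R(k,\fm),
\]
a module whose length does not depend on $i$. The defining ideal in a minimal Cohen presentation of $\widehat R$ needs at least two generators. Hence the Poincar\'e series of $k$ is coefficientwise at least $(1-z^2)^{-2}$; see \cite[Section 7.1]{Av}. So the numbers $\mu(M_i)$ are unbounded, and (ii) fails again.
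\end{proof}

\section{Appendix A: on the optimality of the lower bound}\label{secA}

Here we prove part (iii) of Theorem \ref{MainIntro}. Fix a field $k$ and an integer $e\geq 2$. Let
\[
R=k[\![t^e,t^{e+1}]\!]\cong k[\![x,y]\!]/(y^e-x^{e+1}),\qquad x=t^e,\quad y=t^{e+1},
\]
and let $\ov R=k[\![t]\!]$. For $1\leq p\leq e-1$, set $I_p=R+Rt+\dots+Rt^p$. This module is isomorphic to the ideal $\fm^p$. Since $\fm I_p\subseteq t^e\ov R$, we have $\mu(I_p)=p+1$. Note also that $I_{e-1}=\ov R$.

\begin{eg}\label{sharpideal}
We claim that $\T(I_p\otimes_R\ov R)$ has length $pe$. For $i=0,\dots,p-1$, set $z_i=t^{i+1}\otimes 1-t^i\otimes t$. Then
\[
xz_i=yt^i\otimes 1-t^i\otimes y=0.
\]
As an $\ov R$-module, $I_p\otimes_R\ov R$ is generated by $1\otimes 1$ and $z_0,\dots,z_{p-1}$. The multiplication map onto $\ov R$ sends $1\otimes 1$ to $1$ and each $z_i$ to $0$. So its kernel, which is the torsion submodule, is generated over $\ov R$ by the $z_i$. Its length is therefore at most $p\cdot\len(\ov R/x\ov R)=pe$. Corollary \ref{ideals} gives the opposite inequality.

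Given $2\leq m\leq n$, the choice $p=m-1$ and $e=n$ thus gives equality in Corollary \ref{corintro}. The choice $p=e-1$ gives Example \ref{egintro}(ii).
\end{eg}

\begin{chunk}\label{withm}
Let $X$ be stable and torsion-free. Tensoring $0\to\fm\to R\to k\to 0$ with $X$ shows that $\T(X\otimes_R\fm)\cong\Tor_1^R(X,k)$. By \ref{MF}, this module has length $\mu(X)$, as stated in Example \ref{egintro}(i).
\end{chunk}

\begin{proof}[Proof of Theorem \ref{MainIntro}{\rm(iii)}]
Passing from a module to its syzygy replaces $r$ by $m-r$, or $s$ by $n-s$, and changes neither side of the inequality; see \ref{MF} and \eqref{swap}. So we may assume $\alpha=m-2r$ and $\beta=n-2s$ are nonnegative. By symmetry we may also assume $\alpha\leq\beta$. Take $e=\beta+2$, and set
\[
M=I_{\alpha+1}\oplus\fm^{\oplus(r-1)}\quad\text{and}\quad N=\ov R\oplus\fm^{\oplus(s-1)}.
\]
These modules are stable and torsion-free of ranks $r$ and $s$. Moreover, $\mu(M)=\alpha+2r=m$ and $\mu(N)=\beta+2s=n$. By Example \ref{sharpideal} and \ref{withm}, the length of $\T(M\otimes_RN)$ is
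\[
(\alpha+1)(\beta+2)+(s-1)(\alpha+2)+(r-1)(\beta+2)+2(r-1)(s-1).
\]
This equals $\alpha\beta+\alpha s+\beta r+2rs+\alpha=\frac12(mn+\alpha\beta)+\alpha$, which is $b(M,N)$.
\end{proof}

\section{Appendix B: two examples on the role of theta invariant}\label{secB}

The first example shows that the term $\theta^R(M,N)$ cannot be omitted from Theorem \ref{MainIntro}(i).

\begin{eg}
Let $R=k[\![x,y]\!]/(xy)$ and $M=R/(x)$. Then $M$ is stable and torsion-free, and does not have rank. We have $\Tor_1^R(M,M)\cong k$ and $\Tor_2^R(M,M)=0$, so $\theta^R(M,M)=-1$. The module $M\otimes_RM\cong M$ is torsion-free. Thus Leamer's inequality fails, while Theorem \ref{MainIntro}(i) holds with equality.
\end{eg}

The second example shows why we pass to syzygies before reducing modulo $x$ in the proof of Theorem \ref{Main}(ii).

\begin{eg}\label{loss}
Let $R$ and $x$ be as in Section \ref{secA}, with $e\geq 3$. Set $N=\ov R$, $M=\Omega\ov R$ and $T=\T(M\otimes_RN)$. Both $M$ and $N$ are minimally generated by $e$ elements, and their ranks are $e-1$ and $1$. Since $y\ov R\subseteq x\ov R$, the exponents in \ref{reduce} are $c_j=1$ and $a_i=e-1$. So \eqref{modx} gives
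\[
\len(T/xT)=e^2-(e-1)e=e,
\]
which is less than Leamer's bound $\frac12e^2$. On the other hand, \eqref{swap} and Example \ref{sharpideal} show that $\len(T)=e(e-1)=b(M,N)$.
\end{eg}

\end{document}
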